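\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{Heisenberg-Limited Many-Body Speed Sensor with a Thermal Atomic Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that ultracold bosons in an optical lattice can measure their speed relative to an atom source with an error proportional to $1/N$, where $N$ is the number of beam atoms. Sensors based on the transmission of uncorrelated atoms are limited to $1/\sqrt N$ and need a very narrow velocity distribution. In our scheme the beam crosses the lattice out and back, and an echo removes the fluctuations of its backaction. We solve the single-band model without a mean-field approximation. The $1/N$ law holds for any state of the beam, including a thermal one with fluctuating atom number, and it is optimal. If a fraction $\epsilon$ of the beam is lost, $M$ lattice rows still give a Fisher information per atom proportional to $M/\epsilon$ at large $M$, within a constant factor of an upper bound.
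\end{abstract}

\maketitle

{\it Introduction.}
Ultracold gases provide slow, guided matter waves together with targets that can be prepared and read site by site. Giampaolo, Trombettoni, Kr\"uger and Macr\`i~\cite{GTKM} combined the two in a speedometer, in which a beam depletes the lattice sites that it hits and so sharpens its own transmission curve. In mean-field theory they found a Fisher information (FI) of $10^3$--$10^4\,(\mathrm{mm/s})^{-2}$ per atom of a monochromatic beam. They estimated a resolution of $10^{-8}$--$10^{-9}$ m/s with $10^6$ atoms in one second. Later transmission sensors use matter-wave Fabry-Perot cavities~\cite{Perumbil}. A recent one exploits bistability to obtain a mean-field estimate of $10^{-8}$ m/s per run~\cite{Mamaev}. Raman and Ramsey velocimeters~\cite{Clade,Carey} act instead on each atom separately. With $N$ uncorrelated atoms, all these devices have an error that falls at best as $N^{-1/2}$. The Heisenberg scaling $N^{-1}$ has been proposed for Doppler measurements with squeezed or entangled light~\cite{Reichert,Navarro}.

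In this paper we obtain Heisenberg scaling from the beam-lattice backaction of Ref.~\cite{GTKM}, with no need for entanglement, coherence or a narrow velocity spread in the beam. We add a mirror and a tunneling pulse, and we read the lattice instead of the beam. We compute the FI exactly, show that the $1/N$ law holds over a fixed range of speeds, and derive matching upper bounds with and without loss.

The closest earlier idea is coherent averaging, in which many probes add their phases on one quantum bus~\cite{BraunMartin,Fraisse}. In the models of Ref.~\cite{Fraisse}, reading the bus alone gives Heisenberg scaling only for a small set of initial states. Here it does so for every state of the beam. This is due to a Hahn echo~\cite{Hahn} between two opposite interactions, a principle shared with neutron spin echo~\cite{Mezei} and the quantum speed meter~\cite{Braginsky}. A reversed evolution has also been used against atom-number noise in cavity QED~\cite{Vitali}. On the experimental side, matter-wave probing of a lattice gas~\cite{Gadway}, hard-core lattice bosons~\cite{Paredes} and the local readout of currents~\cite{Impertro} have each been demonstrated.

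{\it General considerations.}
Let $u$ be the velocity of the lattice relative to the source and $m$ the mass of a beam atom. We call a sensor {\it one-pass} if everything that happens to the beam after its emission is done in the frame of the lattice. This covers the speed sensors of Refs.~\cite{GTKM,Mamaev}, with any nonlinearity and any detector.

At fixed initial distance, $u$ then enters only through the boost $\exp(-imu\sum_i\hat x_i/\hbar)$ of the emitted bunch. The total FI, $F$, cannot exceed the quantum FI of that state. The latter is additive, convex, and at most four times the variance of the generator~\cite{BC,Toth}. For $N$ uncorrelated atoms this gives
\begin{equation}\label{onepass}
F\le N\,(m\ell/\hbar)^2,\qquad F\le N/\sigma^2 .
\end{equation}
The first bound holds for any bunch confined to a length $\ell$, since $\mathrm{Var}\,x\le\ell^2/4$. The second holds for an unchirped Gaussian state of velocity spread $\sigma$, which is a mixture of pure packets with $\mathrm{Var}\,x=(\hbar/2m\sigma)^2$.

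An FI of $10^4\,(\mathrm{mm/s})^{-2}$ per atom therefore needs $\sigma\le10\,\mu$m/s. Likewise, $3000$ uncorrelated $^{87}$Rb atoms within $0.3$ mm, the scale of Ref.~\cite{Mamaev}, have $F^{-1/2}\ge4\times10^{-8}$ m/s. If a mean-field transmission curve suggests a better value, the backaction must also amplify the noise.

To escape Eq.~(\ref{onepass}) we return the beam to the lattice with a mirror fixed to the source. An atom of speed $v$ crosses first with relative speed $v-u$ and then with $v+u$. Each time it shifts the phase of an occupied site by an amount that depends on the relative speed. We arrange for the two shifts to be subtracted. At $u=0$ they cancel atom by atom, whatever the speeds and the number of the atoms. At $u\ne0$ every atom leaves a remainder of the same sign, and the remainders add coherently.

{\it Theoretical model.}
The lattice consists of $M\ge1$ Bose-Hubbard chains, or rows, directed along $z$ and placed at positions $d_j$ along the beam axis $x$. We take the hard-core limit, so that $\hat n_{jl}=\hat b^\dagger_{jl}\hat b_{jl}$ is $0$ or $1$. The guided beam crosses site $l=0$ of each row. In the frame of the source, at time $\tau$,
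\begin{eqnarray}
\hat H&=&-\sum_{j,l}J_l(\tau)\,(\hat b^\dagger_{jl}\hat b_{j,l+1}+\mathrm{h.c.})\nonumber\\
&&+\sum_i\Big[\frac{\hat p_i^2}{2m}+\sum_j\hat n_{j0}\,W(\hat x_i-d_j-u\tau)\Big].
\end{eqnarray}
Here $W=g|\chi|^2$, where $\chi(x)$ is the Wannier function along $x$ and $g$ is the contact coupling integrated over the transverse profiles. As in Ref.~\cite{GTKM}, the lattice atoms stay in one band and the beam atoms do not interact with each other. We neglect the overlap between different rows, and that of the beam with the sites $l\ne0$. The occupations $\hat n_{j0}$ are kept as operators.

The beam is a bunch in an arbitrary state, initially uncorrelated with the lattice. Its mean atom number is $N$ and its speeds lie in $[v_1,v_2]$, with $v_1>|u|$. The mirror is far enough away that the two crossings are separate, complete collisions.

We choose the trap so that $\chi=\sqrt{\kappa/2}\,\mathrm{sech}\,\kappa x$, and we set $g=-2\hbar^2\kappa/m$. Other profiles are treated at the end. Then $W=-(\hbar^2\kappa^2/m)\,\mathrm{sech}^2\kappa x$ is the P\"oschl-Teller well~\cite{PT}, with scattering states $e^{ikx}(k+i\kappa\tanh\kappa x)/(k-i\kappa)$. It reflects nothing at any speed. Its transmission amplitude in either direction is $e^{i\varphi(v)}$, with
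\begin{equation}\label{phase}
\varphi(v)=2\arctan\frac{v_\kappa}{v},\qquad s(v)\equiv-\varphi'(v)=\frac{2v_\kappa}{v^2+v_\kappa^2},
\end{equation}
and $v_\kappa=\hbar\kappa/m$. Strong on-site repulsion is useful here, because a doubly occupied site would reflect.

{\it Exact solution.}
For each row we define
\begin{equation}
\hat K_j+i\hat Y_j=2\hat b^\dagger_{j0}\hat b_{j1},\qquad \hat Z_j=\hat n_{j0}-\hat n_{j1},
\end{equation}
with $\hat K_j$ and $\hat Y_j$ Hermitian. These are Pauli matrices when sites $0$ and $1$ share exactly one atom, and they vanish otherwise. A run has five steps.

{\it Step 1}: Prepare the lattice and switch off the hopping.

{\it Step 2}: Let the bunch cross the lattice.

{\it Step 3}: While the bunch turns around at the mirror, apply the tunneling pulse $\hat V=\exp(i\frac\pi2\sum_j\hat K_j)$. It exchanges the occupations of sites $0$ and $1$.

{\it Step 4}: Let the bunch cross again, and discard it.

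{\it Step 5}: Measure each current $\hat Y_j$, using half a tunneling pulse followed by imaging.

During a crossing the occupations are conserved. Each occupied row multiplies a plane wave by $e^{i\varphi(v\mp u)}$, regardless of its position. The collisions, the free flight and the mirror all preserve the speeds $v_i$ in the source frame. Let $\hat A=\sum_j\hat n_{j0}$, $\hat B=\sum_j\hat n_{j1}$ and $\hat\Theta_\mp=\sum_i\varphi(\hat v_i\mp u)$. Since $\hat V^\dagger\hat A\hat V=\hat B$, Steps 2--4 give, up to a unitary acting on the beam alone,
\begin{eqnarray}\label{U}
\hat U&=&e^{i\hat A\hat\Theta_+}\,\hat V\,e^{i\hat A\hat\Theta_-}
=\hat V\,e^{i\hat A\hat\Theta_-+i\hat B\hat\Theta_+}\nonumber\\
&=&\hat V\,e^{\frac i2(\hat A+\hat B)(\hat\Theta_-+\hat\Theta_+)}\;e^{\frac i2\hat\theta\sum_j\hat Z_j},
\end{eqnarray}
where $\hat\theta=\hat\Theta_--\hat\Theta_+$ has eigenvalues
\begin{equation}\label{theta}
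\theta=\sum_i\int_{-u}^{u}s(v_i+w)\,dw .
\end{equation}
The beam operators in Eq.~(\ref{U}) are diagonal in the atom number and the velocities. Tracing out the beam therefore amounts to averaging over their joint distribution.

The factor containing $\hat A+\hat B$ carries a large random phase, but it commutes with $\hat K_j$ and $\hat Y_j$. Using $\hat V^\dagger\hat Y_j\hat V=-\hat Y_j$ we find
\begin{equation}
\hat U^\dagger\hat Y_j\hat U=\hat K_j\sin\hat\theta-\hat Y_j\cos\hat\theta .
\end{equation}
Suppose that the rows start in independent, identical states with no current. Let $C=\langle\hat K_j\rangle>0$ be the bond coherence, and let $p=\langle\hat Y_j^2\rangle$ be the probability that the two sites share one atom. At given $\theta$ the outcomes $y_j$ are independent, with
\begin{equation}\label{prob}
P(\pm1|\theta)=\tfrac12(p\pm C\sin\theta),\qquad P(0|\theta)=1-p .
\end{equation}

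{\it Fisher information and sensitivity.}
The sensor works around $u=0$, where we evaluate the FI. At that point $\theta=0$ for every realization of the bunch, and $\partial_u\theta=2X$ with $X=\sum_is(v_i)$. The mean of $X$ is $N\bar s$, where the bar denotes the average over the one-atom velocity distribution. With $Y=\sum_jy_j$, Eq.~(\ref{prob}) gives
\begin{equation}
\partial_u\ln\Big\langle\prod_jP(y_j|\theta)\Big\rangle\Big|_{u=0}=2N\bar s\,\frac Cp\,Y .
\end{equation}
The FI is the mean square of this quantity. Since $\langle Y^2\rangle=Mp$, we obtain our main result,
\begin{equation}\label{main}
F=4c\,M N^2\bar s^{\,2},\qquad c=C^2/p .
\end{equation}
The estimator $Y/(2MCN\bar s)$ is locally unbiased at $u=0$ and has variance $1/F$ there. It thus attains the sensitivity
\begin{equation}\label{du}
\delta u=\frac1{2\bar s\,N\sqrt{cM}} .
\end{equation}
At small nonzero $u$ its mean for a given bunch is $uX/\langle X\rangle$. The fluctuations of the beam act only as a relative error in the scale factor.

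{\it Results.}
Equation~(\ref{main}) is quadratic in $N$ already for a single row. It therefore exceeds both bounds in Eq.~(\ref{onepass}) by a factor that grows as $N$. The same is true in comparison with any fixed device that treats uncorrelated atoms independently, including an ordinary spin echo, because its FI is additive.

The coefficient $c$ depends on the state of the lattice gas. The Jordan-Wigner transformation maps a long hard-core chain of filling $\nu$ to free fermions. Wick's theorem then gives $\langle\hat n_{j0}\hat n_{j1}\rangle=\nu^2-C^2/4$, so $p=2\nu(1-\nu)+C^2/2$. In the superfluid ground state $C=2\int_{-\pi\nu}^{\pi\nu}\cos q\,dq/2\pi=2\sin(\pi\nu)/\pi$, and
\begin{equation}
c=\frac{2\sin^2\pi\nu}{\pi^2\nu(1-\nu)+\sin^2\pi\nu}.
\end{equation}
This is $8/(\pi^2+4)\simeq0.58$ at half filling, and it vanishes as the Mott state $\nu=1$ is approached. A finite temperature lowers $C$ without changing the scaling. A row made of one atom in the ground state of a double well has $c=1$.

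{\it i) The $1/N$ law holds over a fixed range of speeds.} The linear range of one run shrinks as $1/N$, so this needs a separate argument. We use bunches of increasing size, as in multiscale phase estimation~\cite{Higgins}. We also give the lattice a known extra velocity, which places the center of the current interval for $u$ at zero.

Let $|u|\le u_0<v_1/2$. Let $s_-\le s\le s_+$ on $[v_1-u_0,v_2+u_0]$, with $u_0s_+\le1/4$. When the interval has half-width $h$, use bunches with between $1/(4s_+h)$ and $1/(2s_+h)$ atoms. Suppose that the residual velocity $u'$ satisfies $h/3\le|u'|\le h$. By Eq.~(\ref{theta}), $\theta$ then has the sign of $u'$, and $\theta_0\le|\theta|\le1$ with $\theta_0=s_-/6s_+$. By Hoeffding's inequality~\cite{Hoeffding}, the sum of all outcomes of $R$ runs fails to have that sign with probability at most $\exp(-\frac12RMC^2\sin^2\theta_0)$.

If the sum is positive we keep $[-h/3,h]$, and otherwise $[-h,h/3]$. Either choice is correct when $|u'|<h/3$. Number the stages backwards, $k=\dots,2,1$, so that $h_k=(3/2)^kh_0$ and $h_0$ is the final half-width. At stage $k$ use $kR_0$ runs, with $R_0=\lceil2\ln4/(MC^2\sin^2\theta_0)\rceil$. The first failure occurs at stage $k$ with probability at most $4^{-k}$. The intervals are nested, so it causes an error of at most $2h_k$. The final midpoint $u_{\rm est}$ and the total atom number obey
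\begin{eqnarray}
\langle(u_{\rm est}-u)^2\rangle&\le&h_0^2+4h_0^2\sum_{k\ge1}(9/16)^k<7h_0^2,\nonumber\\
N_{\rm tot}&\le&\frac{R_0}{2s_+h_0}\sum_{k\ge1}k\,(2/3)^k=\frac{3R_0}{s_+h_0}.
\end{eqnarray}
The root-mean-square error is thus below $8R_0/(s_+N_{\rm tot})$ for every $|u|\le u_0$. The size of each bunch needs to be controlled only within a factor of two.

{\it ii) The scaling is optimal.} Consider any protocol in which a bunch of at most $N$ atoms crosses the frozen lattice once in each direction, at speeds for which $s\le s_{\max}$. We allow any entangled state of the beam, the lattice and ancillas. We also allow any $u$-independent operation between the crossings and any $u$-independent final measurement. This includes all devices fixed to the source and all operations on the occupations.

The two crossings have generators $\pm\hat A\hat X$ with respect to $u$, and each has a spectrum of width at most $MNs_{\max}$. The total generator is a sum of two operators unitarily equivalent to these. Its standard deviation is at most half the sum of the widths. As in Ref.~\cite{GLM}, it follows that
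\begin{equation}\label{HL}
F\le4M^2N^2s_{\max}^2 .
\end{equation}
Now put one atom in each row, and prepare the equal superposition of all atoms on site $0$ and all on site $1$. By Eq.~(\ref{U}), the observable $\hat Y_1\hat K_2\cdots\hat K_M=\pm1$ has mean $\langle\sin M\theta\rangle$, so
\begin{equation}\label{GHZ}
F=4M^2N^2\bar s^{\,2}.
\end{equation}
A thermal beam therefore reaches Eq.~(\ref{HL}) up to the factor $(\bar s/s_{\max})^2$. Cooling or entangling the beam can gain no more than this factor.

{\it iii) Orders of magnitude.} Take a $^{87}$Rb beam, a $^7$Li lattice and $\kappa^{-1}=100$ nm, so that $v_\kappa=7.3$ mm/s. For a transverse overlap area $\pi(120\,\mathrm{nm})^2$, the required $g$ corresponds to a scattering length of about $-200\,a_0$. Let the beam be centered on $v_\kappa$ with $\sigma=0.5$ mm/s, so that $\bar s\simeq0.137$ s/mm. A $1$ mm bunch, $10^3$ rows spaced by $1.2\,\mu$m and a mirror $1.2$ mm behind them give an interrogation time of about $1$ s. Table~\ref{tab} compares the lossless single-band values at the atom number of Ref.~\cite{GTKM}. A single row already gives a larger FI than was found there, and $10^3$ unentangled rows give about $4000$ times its best value.

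\begin{table}[t]
\caption{Sensitivity $F^{-1/2}$ for $N=10^6$ atoms, without loss. Unentangled rows are in the half-filled ground state. The first entry is computed from the FI reported in Ref.~\cite{GTKM}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lc}
Sensor & $\delta u$ (m/s)\\ \hline
Ref.~\cite{GTKM}, monochromatic beam & $(1$--$3)\times10^{-8}$\\
Any one-pass, $\sigma=0.5$ mm/s & $\ge5\times10^{-7}$\\
Any one-pass, $1$ mm Rb bunch & $\ge7\times10^{-10}$\\
Echo, $M=1$ & $5\times10^{-9}$\\
Echo, $M=10^3$ & $1.5\times10^{-10}$\\
Echo, $M=10^3$, entangled rows & $4\times10^{-12}$
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Further considerations.}
The echo is most vulnerable to an atom that crosses once and does not return. Let each atom be lost between the crossings with probability $\epsilon=1-\eta$. Take a Poisson bunch with independent speeds, whose density $f$ is smooth and has finite $I_f=\int f'^2/f\,dv$. Equation~(\ref{prob}) still holds, but each lost atom contributes $\varphi(v_i-u)$ to $\theta$ in place of its term in Eq.~(\ref{theta}).

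A large lattice resolves this phase jump, so it recognizes the spoiled runs without any counting of the beam. More precisely, at fixed $N$,
\begin{equation}\label{losslow}
\liminf_{M\to\infty}F/M\ge4c\,\eta^2N^2\bar s^{\,2}e^{-\epsilon N}.
\end{equation}
To prove this, let $G=Y/\sqrt{Mp}$ when the modulus of this ratio is at most $\Lambda$, and $G=0$ otherwise. The Cauchy-Schwarz inequality gives $F\ge(\partial_u\langle G\rangle)^2/\langle G^2\rangle$. Let $\Gamma(\theta)$ be the mean of $G$ at given $\theta$, and let $q$ be the mean of $G^2$ at $\theta=0$. Equation~(\ref{prob}) gives $\Gamma'(0)=\sqrt{cM}\,q$. The runs without loss thus contribute $2\eta N\bar s\sqrt{cM}\,q\,e^{-\epsilon N}$ to $\partial_u\langle G\rangle$, and $q\,e^{-\epsilon N}$ to $\langle G^2\rangle$.

For the other runs, fix the numbers of lost and returning atoms. At $u=0$ the density of $\theta$ modulo $2\pi$ is at most $\rho=\sup(f/s)$, because this bounds the density of each independent term $\varphi(v_i)$. As a function of $Y$, $G$ has total variation at most $4\Lambda$. The variable $Y$ is stochastically increasing in $\sin\theta$, which has two monotone branches per period. Hence $\int_0^{2\pi}|\Gamma'|\,d\theta\le8\Lambda$. Each atom contributes at most $2s_{\max}$ to $|\partial_u\theta|$. These runs therefore change $\partial_u\langle G\rangle$ by at most $16\Lambda\rho Ns_{\max}$, which does not grow with $M$.

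In the same runs $\sin\theta\ne0$ almost surely, so $|Y|/\sqrt M\to\infty$ in probability. Their contribution to $\langle G^2\rangle$ tends to zero by dominated convergence. Finally, the central limit theorem gives $q\to1$ when $M\to\infty$ and then $\Lambda\to\infty$. This proves Eq.~(\ref{losslow}). Choosing $N=1/\epsilon$ gives
\begin{equation}\label{peratom}
\frac FN\ge[1-o(1)]\,\frac{4c\,\eta^2M\bar s^{\,2}}{e\,\epsilon}.
\end{equation}
At any fixed loss and velocity spread, this exceeds the one-pass bounds by a factor that grows as $M$.

For the entangled rows, the Poisson average gives
\begin{equation}
\langle e^{iM\theta}\rangle=\exp\Big\{N\Big[\eta\,\overline{e^{iM(\varphi_--\varphi_+)}}+\epsilon\,\overline{e^{iM\varphi_-}}-1\Big]\Big\},
\end{equation}
with $\varphi_\mp=\varphi(v\mp u)$. By the Riemann-Lebesgue lemma, $\overline{e^{iM\varphi}}$ and $\overline{se^{iM\varphi}}$ vanish as $M\to\infty$. The slope of $\langle\sin M\theta\rangle$ at $u=0$ is then $2\eta MN\bar s\,e^{-\epsilon N}[1+o(1)]$, and $F$ is at least its square. Choosing $N=1/2\epsilon$ gives $F/N\ge[1-o(1)]\,2\eta^2M^2\bar s^{\,2}/(e\epsilon)$.

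Both results are close to optimal. For every initial lattice state and every final measurement on the lattice and its ancillas,
\begin{equation}\label{lossup}
\frac FN\le\frac{16\eta\,\overline{s^2}\,\mathrm{Var}\hat A+(1+3\eta)I_f}{\epsilon}.
\end{equation}
We derive this by the purification method of Refs.~\cite{Escher,Demkowicz}. Apart from $\hat V$, one atom acts on the lattice through the Kraus operators $\sqrt{\eta f(v)}\,e^{i\hat A\varphi_-+i\hat B\varphi_+}$ and $\sqrt{\epsilon f(v)}\,e^{i\hat A\varphi_-}$. The channel is unchanged if we replace $\hat A$ by $\delta\hat A=\hat A-\langle\hat A\rangle$. It is also unchanged if we relabel $v\to v-u$ in the first family and $v\to v+\lambda u$ in the second. The logarithmic derivatives at $u=0$ become, respectively,
\begin{equation}
-\frac{f'}{2f}+2is\,\delta\hat A,\qquad \frac{\lambda f'}{2f}-i(\lambda-1)s\,\delta\hat A .
\end{equation}
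For $\lambda=1+2\eta/\epsilon$ their average over the speed and the fate of the atom vanishes, for every eigenvalue of $\hat A$. Cross terms between different atoms therefore drop out of $\|\partial_u\Psi\|^2$, where $\Psi$ is the purified output state. The inequality $F\le4\|\partial_u\Psi\|^2$ becomes
\begin{equation}
\frac FN\le(\eta+\epsilon\lambda^2)I_f+4\big[4\eta+\epsilon(\lambda-1)^2\big]\,\overline{s^2}\,\mathrm{Var}\hat A ,
\end{equation}
which is Eq.~(\ref{lossup}).

Independent rows have $\mathrm{Var}\hat A\le M/4$, and any state has $\mathrm{Var}\hat A\le M^2/4$. At large $M$, the double wells are thus optimal among independent rows within the factor $e\,\overline{s^2}/(\eta\bar s^{\,2})$, which is close to $e$ in our example. The entangled rows are optimal among all states within twice that factor.

The sech profile is not essential. Let a row have transmission phase $\varphi$ and a reflection amplitude of modulus $\tanh\beta$. Its transfer matrix has diagonal entries $e^{\mp i\varphi}\cosh\beta$ and off-diagonal entries of modulus $\sinh\beta$. For $n$ occupied rows, the inverse transmission amplitude $1/t_n$ is a sum of products with an even number of off-diagonal entries. Their moduli add up to $\cosh n\beta$, and the leading one is $e^{-in\varphi}\cosh^n\beta$. Since $|t_n|\le1$,
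\begin{equation}
|t_n-e^{in\varphi}|\le|t_n^{-1}-e^{-in\varphi}|\le\zeta\equiv\cosh M\beta_{\max}-1 .
\end{equation}
After one crossing, the overlap with the reflectionless state has real part at least $1-N\zeta$. The two states then differ in norm by at most $\sqrt{2N\zeta}$. After both crossings, the probability of any event changes by at most $2\sqrt{2N\zeta}\simeq2\sqrt N M\beta_{\max}$. When this is small, the error bar~(\ref{du}) survives at fixed confidence, with $s=-\varphi'$ computed for the actual profile. This includes the Gaussian of Ref.~\cite{GTKM}, whose reflection decays faster than any power of $v$ while $|s|$ decays only as $v^{-2}$.

Two restrictions apply to Table~\ref{tab}. First, the echo entries assume $\epsilon N\ll1$, which is not realistic at present for $N=10^6$. For $\epsilon=10^{-3}$, $M=10^3$ and bunches of $10^3$ atoms, the leading term of Eq.~(\ref{peratom}) is $1.6\times10^4\,(\mathrm{mm/s})^{-2}$ per atom. With entangled rows the corresponding value is $1.4\times10^7\,(\mathrm{mm/s})^{-2}$. We have not evaluated the finite-$M$ corrections. The one-pass limit at the same velocity spread is $4\,(\mathrm{mm/s})^{-2}$.

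Second, the single-band model needs energies below the gap $\hbar^2\kappa^2/2m_b$, where $m_b$ is the mass of a lattice atom. The kinetic energy in our example is $8\%$ of this gap. The mean potential of the beam, however, reaches it at about $3\times10^4$ atoms per mm. A real bunch of $10^6$ atoms would need to be longer, and would take more time, or the lattice atoms would need tighter confinement. The table is thus a comparison between idealized models and not a forecast for an apparatus.

{\it Conclusions.}
Read through the transmission, the backaction of a beam on a lattice gas cannot give more velocity information than the beam carried when it left the source. Read through an echo on the lattice, it gives an FI quadratic in the atom number for any state of the beam, and this scaling is optimal. With loss, the FI per atom still grows without bound with the number of rows, at the best rate that a lattice readout of the echo allows.

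\end{document}
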